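\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\Irr}{\mathrm{Irr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Supercharacters and pattern subgroups: a short proof]{A short proof of the correspondence between supercharacters and pattern subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The irreducible constituents of a supercharacter of the unitriangular group $U_n(q)$ are induced, bijectively, from a pattern subgroup, and are thereby governed by a group of the form $U_k(q)\cap{}^wU_k(q)$. We give a short self-contained proof of this theorem of Andr\'e and Le. It consists of conjugating one elementary matrix and applying Frobenius reciprocity. The same argument works for the adjoint group of any finite nilpotent ring.
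\end{abstract}

\maketitle

\section{Introduction}

Let $U_n(q)$ be the group of upper unitriangular $(n\times n)$-matrices over the field $\F_q$ of order $q$. The conjectures of Higman \cite{Hig}, Lehrer \cite{Leh} and Isaacs \cite{Is} predict that the numbers of its irreducible characters, in total and in each degree, are polynomials in $q$. Andr\'e \cite{An1} proved that every non-principal irreducible character occurs in exactly one supercharacter $\xi_{D,\phi}$. One can therefore count characters by decomposing supercharacters, as is done in \cite{DG,Lim,Ma2}.

Each $\xi_{D,\phi}$ is induced from a linear character $\lam_D$ of a pattern subgroup $V_D$. Le \cite[Theorem 2.8]{Le} shows that its decomposition already takes place in an intermediate group $V_DR_D$, where $R_D\cong U_k(q)\cap{}^{w}U_k(q)$ and $k=|D|$. His proof climbs from $V_DR_D$ to $U_n(q)$ by one root subgroup at a time, keeping track of kernels and inertia groups. Andr\'e \cite[Theorem 2]{An2} had obtained the same bijection by means of Hecke algebras, and Andr\'e and Nicol\'as \cite[Theorem 4.2]{AN} extended it to adjoint groups of finite radical rings. (For these two papers we rely on the abstract of \cite{An2} and the accounts in \cite{Lim,Ma1}.)

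The shortest earlier proof that we know is that of \cite{AN}, as presented by Marberg \cite[Lemma 3.1 and Theorem 3.1]{Ma1}. It is a count of multiplicities with three inputs: the decomposition of the regular character into supercharacters; the formulas of Diaconis and Isaacs \cite{DI} for one-sided and two-sided orbits on the dual of the matrix algebra, which are used to compute $|V_DR_D:V_D|$; and Clifford theory for $V_D\unlhd V_DR_D$.

Here we prove the full theorem (Theorem \ref{main}) without any of these inputs and without a chain of subgroups. We do not even need to know that $V_D$ is normal in $V_DR_D$. Given a matrix $g$ outside $V_DR_D$, we write down one elementary matrix on which $\lam_D$ and its $g$-conjugate disagree (Lemma \ref{key}). It follows that $\lam_D$ has the same norm when induced to $V_DR_D$ as when induced to $U_n(q)$, and this is the theorem.

Our contribution is the direct proof of Lemma \ref{key} and of its analogue for rings; the theorems are those of the authors above. The passage from Lemma \ref{key} to the theorem is Mackey's classical intertwining argument \cite{Mac}, which also underlies the Hecke algebra approach of \cite{An2}. Root elements in the leg of a hook serve as test elements in the individual steps of Le's induction, and a similar comparison of norms is used for tensor products in \cite[Section 2.3]{Ma2}.

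The statements are collected in Section \ref{sec:statements} and proved in Section \ref{sec:proofs}. In the last section we apply the method to finite nilpotent rings.

\section{Supercharacters and pattern subgroups}\label{sec:statements}

Write $U:=U_n(q)$. We identify the positive roots with the positions $(i,j)$, $1\le i<j\le n$; the position $(i,j)$ is called $\al_{i,j-1}$ in \cite{Le}. The \emph{root elements} are the matrices $x_{ij}(t):=1+te_{ij}$ with $t\in\F_q$. A set $C$ of positive roots is \emph{closed} if $(i,j),(j,l)\in C$ implies $(i,l)\in C$. The matrices of $U$ whose off-diagonal entries vanish outside $C$ then form the \emph{pattern subgroup} $U_C$. It has order $q^{|C|}$ and is generated by the $x_{ij}(t)$ with $(i,j)\in C$.

For a character $\mu$ of a subgroup $H$ of a finite group $G$, we write $\mu^G$ for the induced character and $\Irr(G,\mu)$ for the set of its irreducible constituents. Fix a nontrivial character $\varphi$ of $(\F_q,+)$.

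The \emph{arm} of a root $\al=(i,m)$ is $\{(i,j):i<j<m\}$. Its complement is closed, and we denote the corresponding pattern subgroup by $V_\al$. For $g,h\in V_\al$ we have $(gh)_{im}=g_{im}+h_{im}$, so $\lam_{\al,s}(g):=\varphi(sg_{im})$ is a linear character of $V_\al$ for every $s\in\F_q$.

A \emph{basic set} is a nonempty set $D$ of positive roots with at most one element in each row and each column. Given such a set and a family $\phi=(s_\al)_{\al\in D}$ in $\F_q^\times$, the associated \emph{supercharacter} is
\[
\xi_{D,\phi}:=\prod_{\al\in D}(\lam_{\al,s_\al})^U .
\]

\begin{definition}
Put $V_D:=\bigcap_{\al\in D}V_\al$ and $\lam_D:=\prod_{\al\in D}\lam_{\al,s_\al}|_{V_D}$. Put $R_D:=U_{\Gamma_D}$, where $\Gamma_D$ is the closed set
\[
\Gamma_D:=\{(i,j): i<j,\text{ and }(i,m),(j,m')\in D\text{ for some }m<m'\}.
\]
Let $k:=|D|$, and let $w_D$ be the $(k\times k)$ permutation matrix obtained from $\sum_{(i,m)\in D}e_{im}$ by deleting the zero rows and columns.
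\end{definition}

These are the objects defined in \cite{Le}. The next lemma is also known \cite[Theorem 1]{An2}, but we shall include its proof.

\begin{lemma}\label{induced}
$\xi_{D,\phi}=\lam_D^U$.
\end{lemma}

It is convenient to record $D$ as a function on $\{1,\dots,n\}$:
\[
\sigma(i):=\begin{cases} m&\text{if }(i,m)\in D,\\ i&\text{if row $i$ does not meet $D$.}\end{cases}
\]
Thus $\sigma(i)\ge i$, and $(i,\sigma(i))\in D$ exactly when $\sigma(i)>i$. The roots of $V_D$ are the positive roots $(i,j)$ with $\sigma(i)\le j$.

\begin{lemma}\label{pattern}
For every basic set $D$ of size $k$:
\begin{itemize}
\item[(i)] $V_DR_D$ is the pattern subgroup $\{g\in U: g_{ij}=0\text{ whenever }\sigma(i)>\sigma(j)\}$;
\item[(ii)] $R_D\cong U_k(q)\cap w_DU_k(q)w_D^{-1}$.
\end{itemize}
\end{lemma}

The essential step is the following.

\begin{lemma}\label{key}
For every $g\in U\setminus V_DR_D$ there is a root element $v\in V_D$ such that $gvg^{-1}\in V_D$ and $\lam_D(gvg^{-1})\ne\lam_D(v)$.
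\end{lemma}

For instance, take $n=7$, $D=\{(1,3),(2,7),(3,5),(4,6)\}$ and $g=1+e_{25}+e_{45}$. Both $\sigma(2)=7$ and $\sigma(4)=6$ exceed $\sigma(5)=5$. We use the larger value and take $v=x_{57}(t)$. Then $\lam_D(v)=1$, whereas $gvg^{-1}=1+t(e_{27}+e_{47}+e_{57})$ lies in $V_D$ and is sent by $\lam_D$ to $\varphi(s_{(2,7)}t)$.

We can now state the main theorem.

\begin{theorem}[Andr\'e \cite{An2}, Le \cite{Le}]\label{main}
For every supercharacter $\xi_{D,\phi}$ of $U$:
\begin{itemize}
\item[(i)] $\xi_{D,\phi}=(\lam_D^{V_DR_D})^U$;
\item[(ii)] if $\chi\in\Irr(V_DR_D,\lam_D)$, then $\chi^U$ is an irreducible constituent of $\xi_{D,\phi}$;
\item[(iii)] distinct members of $\Irr(V_DR_D,\lam_D)$ induce to distinct characters of $U$.
\end{itemize}
\end{theorem}

As in \cite{Le}, one then obtains the multiplicities and the reduction to $R_D$.

\begin{corollary}\label{cor}
For every supercharacter $\xi_{D,\phi}$ of $U$:
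\begin{itemize}
\item[(i)] $\xi_{D,\phi}=\sum_{\chi\in\Irr(V_DR_D,\lam_D)}\chi(1)\chi^U$ and $(\xi_{D,\phi},\xi_{D,\phi})=|V_DR_D:V_D|$;
\item[(ii)] restriction is a bijection from $\Irr(V_DR_D,\lam_D)$ onto $\Irr(R_D,\lam_D|_{V_D\cap R_D})$.
\end{itemize}
\end{corollary}

\section{The proofs}\label{sec:proofs}

We abbreviate $V_D$, $R_D$, $\lam_D$ to $V$, $R$, $\lam$. The first two proofs only unwind the definitions.

\begin{proof}[Proof of Lemma \ref{induced}]
The map $Vg\mapsto(V_\al g)_{\al\in D}$ from $V\backslash U$ to $\prod_{\al}V_\al\backslash U$ is injective. The arms of the roots of $D$ are disjoint, so $|U:V|=\prod_\al|U:V_\al|$ and the map is bijective. Extending the characters $\lam_{\al,s_\al}$ and $\lam$ by zero to $U$, we get
\[
\xi_{D,\phi}(x)=\prod_{\al\in D}\ \sum_{V_\al g}\lam_{\al,s_\al}(gxg^{-1})
=\sum_{Vg}\ \prod_{\al\in D}\lam_{\al,s_\al}(gxg^{-1})=\lam^U(x).\qedhere
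\]
\end{proof}

\begin{proof}[Proof of Lemma \ref{pattern}]
(i) Let $A$ be the set of roots of $V$, and let $B$ be the set of positive roots $(i,j)$ with $\sigma(i)\le\sigma(j)$. Clearly $B$ is closed and contains $A$ and $\Gamma_D$. If $(i,j)\in B\setminus A$, then $i<j<\sigma(i)\le\sigma(j)$. So $(i,\sigma(i))$ and $(j,\sigma(j))$ belong to $D$; their columns differ, and hence $(i,j)\in\Gamma_D$. Thus $B=A\cup\Gamma_D$. Now $VR\subseteq U_B$ and $|VR|=|V||R|/|V\cap R|=q^{|B|}$, so $VR=U_B$.

(ii) Let $r_1<\dots<r_k$ be the rows that meet $D$, and let the $1$ in row $a$ of $w_D$ lie in column $\pi(a)$. Then $(r_a,r_b)\in\Gamma_D$ if and only if $a<b$ and $\pi(a)<\pi(b)$. Since $(w_Dxw_D^{-1})_{ab}=x_{\pi(a)\pi(b)}$, these pairs $(a,b)$ are exactly the roots of $U_k(q)\cap w_DU_k(q)w_D^{-1}$. Passing to the submatrix on the indices $r_1,\dots,r_k$ gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
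By Lemma \ref{pattern}(i), some entry $g_{ij}\neq0$ has $\sigma(i)>\sigma(j)$. Choose one for which $m:=\sigma(i)$ is largest. Then $i\le j\le\sigma(j)<m$, so $\al:=(i,m)$ lies in $D$, and $v:=x_{jm}(t)$ lies in $V$ with $\lam(v)=1$. We have
\begin{equation}\label{conj}
(gvg^{-1}-1)_{ab}=t\,g_{aj}\,(g^{-1})_{mb}.
\end{equation}
If this entry is nonzero, then $\sigma(a)\le m$ by the choice of $m$, and $m\le b$ because $g^{-1}$ is upper triangular. Hence $gvg^{-1}\in V$. Moreover, a position $(a,b)=(a,\sigma(a))$ of $D$ can carry a nonzero entry only if $b=m$, that is, only if it is $\al$. Therefore $\lam(gvg^{-1})=\varphi(s_\al g_{ij}t)$, which differs from $1$ for a suitable $t\in\F_q$.
\end{proof}

What remains is a standard fact about finite groups.

\begin{lemma}\label{norm}
Let $H\le S\le G$ be finite groups and $\mu$ a linear character of $H$. Suppose that for every $g\in G\setminus S$ there is $v\in H\cap g^{-1}Hg$ with $\mu(gvg^{-1})\neq\mu(v)$. Then $\chi\mapsto\chi^G$ is a bijection from $\Irr(S,\mu)$ onto $\Irr(G,\mu)$.
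\end{lemma}

\begin{proof}
By Frobenius reciprocity and the formula for an induced character,
\[
(\mu^G,\mu^G)=(\mu^G|_H,\mu)=\frac1{|H|^2}\sum_{g\in G}\ \sum_{v\in H\cap g^{-1}Hg}\mu(gvg^{-1})\overline{\mu(v)} .
\]
For $g\notin S$ the inner sum is the sum of a nontrivial linear character over a group, so it is zero. The terms with $g\in S$ make up the same formula for $(\mu^S,\mu^S)$. Writing $\mu^S=\sum_{\chi\in\Irr(S,\mu)}m_\chi\chi$, we have $\mu^G=\sum m_\chi\chi^G$, and so
\[
\sum_{\chi,\psi}m_\chi m_\psi\,(\chi^G,\psi^G)=\sum_\chi m_\chi^2 .
\]
The $m_\chi$ are positive, and the $(\chi^G,\psi^G)$ are nonnegative integers, positive when $\chi=\psi$. This forces $(\chi^G,\psi^G)=\delta_{\chi\psi}$. Thus the $\chi^G$ are irreducible and distinct, and they are all the constituents of $\mu^G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Part (i) is Lemma \ref{induced} with transitivity of induction. By Lemma \ref{key}, we may apply Lemma \ref{norm} to $V\le VR\le U$ and $\lam$. This gives (ii) and (iii).
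\end{proof}

Invariance of $\lam$ is needed only for the corollary, and it too can be read off from \eqref{conj}.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $g\in S:=VR$, and let $v=x_{jm}(t)$ be a root element of $V$, so that $j<m$ and $\sigma(j)\le m$. By Lemma \ref{pattern}(i), the entry \eqref{conj} vanishes unless
\[
\sigma(a)\le\sigma(j)\le m\le b.
\]
Hence $gvg^{-1}\in V$. If $(a,b)\in D$ satisfies these inequalities, then they are all equalities, so $(j,m)\in D$ and $(a,b)=(j,m)$; the entry there is $t$. Thus $v$ and $gvg^{-1}$ agree at every position of $D$. Since root elements generate $V$, the group $S$ normalizes $V$ and fixes $\lam$.

(i) It follows that $\lam^S|_V=|S:V|\lam$. So every $\chi\in\Irr(S,\lam)$ satisfies $\chi|_V=\chi(1)\lam$, and by reciprocity it occurs $\chi(1)$ times in $\lam^S$. Theorem \ref{main} now gives the decomposition, and the norm is $\sum\chi(1)^2=\lam^S(1)=|S:V|$.

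(ii) In a representation affording $\chi$, the group $V$ acts by scalars. Hence $\chi|_R$ is irreducible, and it determines $\chi$ through $\chi(vr)=\lam(v)\chi(r)$. A transversal for $V\cap R$ in $R$ is also one for $V$ in $S$, so $\lam^S|_R=(\lam|_{V\cap R})^R$. Therefore the characters $\chi|_R$ are precisely the members of $\Irr(R,\lam|_{V\cap R})$.
\end{proof}

\section{An application}

The proof of Lemma \ref{key} has a coordinate-free form, which yields the more general theorem of Andr\'e and Nicol\'as just as quickly. Let $J$ be a finite nilpotent associative ring, $G:=1+J$ its adjoint group, and $\theta$ a linear character of $(J,+)$. Following \cite[Section 3.1]{Ma1}, consider the additive subgroups
\[
L:=\{x\in J: xJ\subseteq\ker\theta\},\qquad M:=\{y\in J: yL\subseteq\ker\theta\}.
\]
Then $L$ is a right ideal and $L\subseteq M$. Since $MLJ\subseteq ML\subseteq\ker\theta$, we have $ML\subseteq L$, and hence $MM\subseteq M$. So $1+L\le1+M$ are subgroups of $G$. As $\theta$ is trivial on $LL$, the rule $\mu(1+x):=\theta(x)$ defines a linear character of $1+L$. When $J$ is an $\F_q$-algebra, the characters $\mu^G$ are the supercharacters of \cite{DI}.

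\begin{theorem}[Andr\'e and Nicol\'as \cite{AN}]\label{rings}
Induction is a bijection from $\Irr(1+M,\mu)$ onto $\Irr(G,\mu)$.
\end{theorem}

\begin{proof}
Let $g=1+y$ with $y\notin M$. Among the $x\in L$ with $\theta(yx)\ne1$, choose one that lies in the highest possible power $J^r$. For $z\in J$ we have $xz\in L\cap J^{r+1}$, so $\theta(yxz)=1$. This says that $yx\in L$, and so $gx=x+yx\in L$. Since $gxg^{-1}\in gx+(gx)J$, we obtain $gxg^{-1}\in L$ and
\[
\theta(gxg^{-1})=\theta(gx)=\theta(x)\theta(yx)\neq\theta(x).
\]
Thus $v=1+x$ satisfies the hypothesis of Lemma \ref{norm}.
\end{proof}

\begin{remark}
Let $J$ be the ring of strictly upper triangular matrices, and let $\theta(x)=\varphi(\sum_{\al\in D}s_\al x_\al)$. Multiplying by the matrices $te_{jm}$ shows that $1+L=V_D$ and $1+M=V_DR_D$. So Theorem \ref{rings} specializes to parts (ii) and (iii) of Theorem \ref{main}.
\end{remark}

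\end{document}
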